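\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Two more dimensions suffice:\\ a McKay embedding for every finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Step}[1]{\paragraph{\textsc{Step #1}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}{\paragraph{Proof}}{\qed\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sR}{\mathcal R}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\sW}{\mathcal W}
\newcommand{\sX}{\mathcal X}
\newcommand{\D}{\operatorname{D}}
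\newcommand{\R}{\mathbf R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{\operatorname{\mathcal H\mathit{om}}}
\newcommand{\sEnd}{\operatorname{\mathcal E\mathit{nd}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ltensor}{\otimes^{\mathbf L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fie}{\varphi}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group $G$ act faithfully on a nonsingular quasiprojective complex
variety $M$ of any dimension. We construct a resolution $Y$ of
$(M/G)\times\PP^2$ and a flat family of $G$-constellations on $Y$ whose
Fourier--Mukai functor embeds the derived category of $G$-sheaves on $M$ in the
derived category of $Y$. No condition is imposed on the canonical bundle, and
no crepant resolution is needed. For embeddings over $M/G$, the number two of
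extra dimensions is best possible. The conjectured equivalence for crepant
resolutions is not proved here.
\end{abstract}

%=======================================================================
\section{Introduction}
%=======================================================================

For a finite subgroup $G\subset\SL(2,\C)$, Gonzalez-Sprinberg and Verdier
\cite{GV} attached to each representation of $G$ a tautological vector bundle
on the minimal resolution of $\C^2/G$. These bundles have no higher extensions,
and the maps between them are the equivariant polynomial maps between the
representations. Kapranov and Vasserot \cite{KV} expressed this as an
equivalence of derived categories.

Now let $G$ be a finite group of automorphisms of a nonsingular quasiprojective
complex $n$-fold $M$, with quotient $X=M/G$. If $\omega_M$ is locally trivial
as a $G$-sheaf, the derived category $\D^G(M)$ of coherent $G$-sheaves is
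expected to be equivalent to that of any crepant resolution of $X$ (see Reid
\cite{Re}). Bridgeland, King and Reid \cite{BKR} constructed a resolution with
this property for $n\le3$. In higher dimensions the main cases known are
symmetric powers of surfaces (Haiman \cite{Ha}), symplectic quotients
(Bezrukavnikov and Kaledin \cite{BK}) and Abelian quotients (Kawamata
\cite{Ka1}).

Most quotients have no crepant resolution. For them one can ask that $\D^G(M)$
should at least be a full subcategory of the derived category of a resolution;
compare Bondal and Orlov \cite{BO}. For general $G$ even this is too much, and
the known embeddings for subgroups of $\GL(2,\C)$ and $\GL(3,\C)$ go the
opposite way (Ishii and Ueda \cite{IU}, Kawamata \cite{Ka2}). The closest
general result is that of Bergh, Lunts and Schn\"urer \cite{BLS}: for
projective $M$, the category $\D^G(M)$ embeds in the derived category of some
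nonsingular projective variety. That variety comes from Orlov's gluing
construction \cite{Or}, which gives no bound on its dimension in terms of $n$.

\smallskip

We show that it is always enough to multiply $X$ by a plane, and that the
embedding is then given by tautological bundles, as in the classical case. A
{\em $G$-constellation} is a $G$-sheaf on $M$ with finite support whose
sections form the regular representation (Craw and Ishii \cite{CrI}; for
families on a given resolution see Logvinenko \cite{Lo}). Let $Y$ be a
nonsingular variety, projective over $X$, and let $\sU$ be a $G$-sheaf on
$Y\times_XM$, flat over $Y$, whose fibres are $G$-constellations. Writing $p$
and $q$ for the projections of $Y\times M$ to $Y$ and $M$, we obtain a functor
 \[
 \Psi\colon\D^G(M)\longrightarrow\D(Y),\qquad
 \Psi(F)=\bigl[\R p_*(\sU\Ltensor q^*F)\bigr]^G.
 \]

\begin{thm}\label{main}
For every $M$ and $G$ there are a projective resolution $Y\to X\times\PP^2$ and
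a flat family $\sU$ of\/ $G$-constellations on $Y$ such that $\Psi$ is fully
faithful. Every projective resolution that dominates $Y$ has the same property.
\end{thm}

For linear actions the theorem gives a bundle with the endomorphisms and the
vanishing of Haiman's Procesi bundle.

\begin{cor}\label{linear}
Let $G\subset\GL(n,\C)$ be any finite subgroup. Some projective resolution $Y$
of\/ $(\C^n/G)\times\PP^2$ carries a vector bundle $\sT$ of rank\/ $|G|$ with
 \[
 \End_Y(\sT)=\C[x_1,\dots,x_n]\rtimes G
 \quad\text{and}\quad \Ext^i_Y(\sT,\sT)=0\ \text{ for } i>0.
 \]
\end{cor}

The functor $\Psi$ is an embedding {\em over $X$}, in the sense that it
preserves the sheaves of derived homomorphisms on $X$ (Section~\ref{over}). Let
$e(M,G)$ be the least value of $\dim Y-n$ among the nonsingular varieties $Y$,
projective over $X$, for which there is an embedding $\D^G(M)\to\D(Y)$ over
$X$. Then $e(M,G)\le2$, and this bound is attained in every dimension.

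\begin{thm}\label{sharp}
If some subgroup of\/ $G$ of order at least\/ $3$ fixes a divisor pointwise,
then $e(M,G)=2$. If\/ $G$ is a nontrivial elementary Abelian $2$-group and $X$
is nonsingular, then $e(M,G)=1$.
\end{thm}

These results fall short of the derived McKay conjecture. They produce an
embedding and not an equivalence, and they do not decide whether $e(M,G)=0$
whenever $\omega_M$ is locally trivial as a $G$-sheaf.

\smallskip

As in \cite{BLS}, the proof begins by using Bergh's destackification theorem to
replace $[M/G]$ by a root stack over a resolution $S$ of $X$. The new part is
the treatment of the root stack. Its sheaves are the modules over a sheaf of
matrix algebras, and we realise this as the endomorphisms of a sum of line
bundles on a blowup of $S\times\PP^1\times\PP^1$. The first line is used to
insert chains of ruled components along the branch divisors, as in the expanded
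degenerations of Li \cite{Li}. The second removes the unwanted cohomology that
these chains create. The same two lines serve for all the branch divisors at
once, whatever their number and the orders of the roots.

%=======================================================================
\section{Category theory}
%=======================================================================

The facts in this section are standard. Varieties are irreducible and defined
over $\C$, and $\D$ denotes the bounded derived category of coherent sheaves or
modules. An {\em orbifold} is a connected, smooth, separated Deligne--Mumford
stack of finite type with trivial generic stabiliser. Thus
$\D^G(M)=\D([M/G])$.

\subsection{Embeddings over a base}\label{over}

For an orbifold $\sX$ with a proper morphism $f\colon\sX\to X$ to a variety,
put
 \[
 \sH_X(E,F)=\R f_*\R\sHom(E,F)\qquad\text{for } E,F\in\D(\sX).
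 \]
A fully faithful exact functor $\Psi$ between two such categories is an {\em
embedding over $X$} if $\sH_X(\Psi E,\Psi F)\cong\sH_X(E,F)$ for all $E$ and
$F$.

For example, suppose that $\kappa$ is a proper birational morphism of
nonsingular varieties, or the blowup of an orbifold in a smooth centre, or a
root construction along a smooth divisor. Then $\R\kappa_*\Oh=\Oh$, and so
 \begin{equation}\label{proj}
 \R\kappa_*\kappa^*E=E\qquad\text{for every vector bundle }E.
 \end{equation}
The same holds for complexes, so $\mathbf L\kappa^*$ is an embedding over any
base.

\subsection{A criterion for embedding}

Let $\sA$ be a coherent sheaf of $\Oh_X$-algebras that has finite global
dimension locally on $X$. We write $\D(\sA)$ for the derived category of right
$\sA$-modules.

\begin{lemma}\label{tilt}
Let $f\colon Y\to X$ be proper, with $Y$ nonsingular, and let $\sT$ be a vector
bundle on $Y$ such that $f_*\sEnd\sT=\sA$ and $\R^if_*\sEnd\sT=0$ for $i>0$.
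Then the functor
 \[
 \Psi\colon\D(\sA)\to\D(Y),\qquad \Psi(F)=f^{-1}F\Ltensor_{f^{-1}\sA}\sT,
 \]
takes locally projective modules to vector bundles, and the natural maps
 \[
 \R\sHom_\sA(E,F)\longrightarrow\R f_*\R\sHom(\Psi E,\Psi F)
 \]
are isomorphisms. In particular $\Psi$ is fully faithful.
\end{lemma}

\begin{pf}
The first two assertions are local on $X$. Locally, every object of $\D(\sA)$
is a bounded complex of direct summands of free modules of finite rank. So it
is enough to check them for $E=F=\sA$, where they are the hypotheses. Taking
global sections gives the last assertion.
\end{pf}

%=======================================================================
\section{Root stacks}
%=======================================================================

\subsection{Sheaves as modules}\label{roots}

Let $S$ be a nonsingular variety, let $D_1,\dots,D_k$ be nonsingular divisors
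whose sum has simple normal crossings, and let $r_1,\dots,r_k$ be positive
integers. The associated {\em root stack} $\varpi\colon\sW\to S$ is locally the
quotient of
 \[
 \Spec\Oh_S[y_1,\dots,y_k]/(y_1^{r_1}-x_1,\dots,y_k^{r_k}-x_k)
 \]
by $\prod\mu_{r_i}$, where $x_i$ is an equation of $D_i$. It carries divisors
$\sD_i=\{y_i=0\}$ with $r_i\sD_i=\varpi^*D_i$. The functor $\varpi_*$ is
exact, and sends $\Oh(\sum c_i\sD_i)$ to
$\Oh_S(\sum\lfloor c_i/r_i\rfloor D_i)$.

Put $I=\prod_i\{0,\dots,r_i-1\}$, and for $a,b\in I$ write
 \[
 D_{ab}=\sum_{i\,:\,b_i<a_i}D_i.
 \]
In each of the charts above, the vector bundle
$\sE=\bigoplus_{a\in I}\Oh(\sum a_i\sD_i)$ is the one attached to the regular
representation, so it is a projective generator there. Hence
$\varpi_*\sHom(\sE,-)$ identifies coherent sheaves on $\sW$ with coherent right
modules over
 \begin{equation}\label{order}
 \sA=\varpi_*\sEnd\sE=\bigoplus_{a,b\in I}\Oh_S(-D_{ab}),
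 \end{equation}
and vector bundles with locally projective modules (compare Chan and Ingalls
\cite{CI}). The term $(a,b)$ consists of the maps from summand $a$ to summand
$b$, and composition is multiplication of rational functions. Since $\sW$ is
smooth, $\sA$ has finite global dimension locally on $S$.

\subsection{Destackification}

We use the following theorem of Bergh \cite{Be}, in the form for arbitrary
stabilisers given in \cite{BLS} and by Bergh and Rydh \cite{BeR}.

\begin{thm}\label{destack}
For every orbifold $\sX$ there is a morphism $\kappa\colon\sW\to\sX$, composed
of blowups in smooth centres and root constructions along smooth divisors, such
that the coarse space $S$ of\/ $\sW$ is smooth and $\sW\to S$ is a root stack
along a divisor with simple normal crossings.
\end{thm}

A root construction leaves the coarse space unchanged, and a blowup induces a
projective birational morphism of coarse spaces. So for $\sX=[M/G]$ the map
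$S\to X$ is a projective resolution.

%=======================================================================
\section{Divisors and piecewise linear functions}
%=======================================================================

\subsection{Maxima and minima of divisors}\label{maxmin}

Fix a finite list of divisors on a nonsingular variety $P$. A {\em model} for
the list is a projective birational morphism $Y\to P$, with $Y$ nonsingular,
such that the fractional ideal $\Oh_Y(-A)+\Oh_Y(-B)$ is invertible for all $A$
and $B$ in the list. Here and below a divisor and its pullbacks have the same
name. By Hironaka's theorem models exist, and any two are dominated by a third.

Near each point of a model we have $A\le B$ or $B\le A$, because one of the two
local generators of the fractional ideal generates it alone. So a divisor
formed from the list by taking coefficientwise maxima and minima is locally a
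member of the list. Its formation therefore commutes with pullback to a higher
model, and with smooth base change.

\subsection{Cohomology on toric varieties}

Let $Y$ be a nonsingular toric variety whose fan $\Sigma$ has convex support
$|\Sigma|$. An invariant divisor $L$ corresponds to the function $h$ on
$|\Sigma|$ that is linear on each cone, and whose values at the primitive
generators of the rays are the coefficients of $L$. For a character $u$ of the
torus put
 \[
 Z_u=\bigl\{v\in|\Sigma|\bigm|\langle u,v\rangle+h(v)<0\bigr\}.
 \]
By Demazure's formula (Fulton \cite[Section~3.5]{Fu}), the part of
$H^i(Y,\Oh(L))$ of weight $u$ is $H^i(|\Sigma|,Z_u;\C)$. We need two cases.

\begin{lemma}\label{dem}
If $Z_u$ is empty, the cohomology of\/ $\Oh(L)$ in weight $u$ lies in degree
$0$ and is spanned by the character $u$. If $Z_u$ is contractible, it is zero.
\end{lemma}

To recognise these cases we use the following observations.

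\begin{lemma}\label{top}
Let $C$ be the support of a simplicial fan.
\begin{enumerate}
\item[(a)] Let $Z\subset C\times\RR$ be an open set whose nonempty fibres over
$C$ are intervals. Then $Z$ is homotopy equivalent to its image in $C$.
\item[(b)] Let $\fie$ be a function on $C$ that is linear on each cone. Then
$\{\fie<0\}$ deformation retracts onto the set of nonzero points of those cones
on all of whose rays $\fie$ is negative.
\end{enumerate}
\end{lemma}

\begin{pf}
In (a), the projection has constant local sections, and a partition of unity
combines them into a section over the image. Now contract each fibre linearly.
In (b), write a point in terms of the generators of its cone as $v^-+v^+$,
where $v^-$ collects the generators at which $\fie$ is negative. Shrinking
$v^+$ to zero does not increase $\fie$, and gives the retraction.
\end{pf}

%=======================================================================
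\section{The root stack case}
%=======================================================================

This section contains the main construction. We keep the notation of
Section~\ref{roots}.

\begin{thm}\label{key}
There are a nonsingular variety $Y$, projective and birational over
$S\times\PP^1\times\PP^1$, and divisors $L_a$ on $Y$ for $a\in I$, such that
the projection $f\colon Y\to S$ satisfies
 \begin{equation}\label{goal}
 f_*\Oh_Y(L_b-L_a)=\Oh_S(-D_{ab}),\qquad
 \R^if_*\Oh_Y(L_b-L_a)=0\ \text{ for } i>0.
 \end{equation}
The first equality is one of sheaves of rational functions. If every $r_i$ is
at most\/ $2$, the same holds with $S\times\PP^1$ in place of
$S\times\PP^1\times\PP^1$.
\end{thm}

The general statement takes five steps, and the last sentence one more.

\Step1
On $S\times\PP^1\times\PP^1$, let $H$ and $K$ be the zero divisors of the
coordinates on the first and second lines. Let $Y$ be a model for the list
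 \[
 0,\quad H,\quad K,\quad jH-D_i\qquad(1\le i\le k,\ 1\le j\le r_i),
 \]
and define
 \begin{equation}\label{La}
 L_a=\max\Bigl(0,\ \min\bigl(K,\ H,\ (a_1+1)H-D_1,\ \dots,\
 (a_k+1)H-D_k\bigr)\Bigr).
 \end{equation}

By Section~\ref{maxmin} and (\ref{proj}), the truth of (\ref{goal}) does not
depend on the model. It is also local on $S$. A divisor $D_i$ that is empty
contributes nothing to $D_{ab}$, and nothing to (\ref{La}) because
$(a_i+1)H\ge H$. Working near a point of $S$, we may therefore discard the
divisors that do not pass through it. Equations for the remaining ones define a
smooth morphism to $\C^k$. By flat base change, we may assume that $S=\C^k$,
that the $D_i$ are the coordinate hyperplanes and that $Y$ is toric.

The fan of $Y$ then has support $C\times\RR$, where
$C=\RR_{\ge0}^k\times\RR$. Write $w=(\xi_1,\dots,\xi_k,t)$ for a point of $C$
and $s$ for the last coordinate, and put $z^+=\max(z,0)$. The divisors $D_i$,
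$H$ and $K$ correspond to the functions $\xi_i$, $t^+$ and $s^+$. Hence $L_a$
corresponds to
 \[
 h_a(w,s)=\min\bigl(s^+,g_a(w)\bigr),
 \]
where
 \[
 g_a=m_a^+,\qquad
 m_a=\min\bigl(t,\ (a_1+1)t-\xi_1,\ \dots,\ (a_k+1)t-\xi_k\bigr).
 \]

Fix $a,b\in I$ and a character $u=(u_1,\dots,u_k,\alpha,\beta)\in\Z^{k+2}$. Put
$\ell(w)=\sum u_i\xi_i+\alpha t$ and
 \[
 Z_u=\bigl\{(w,s)\bigm|\ell(w)+\beta s+h_b(w,s)-h_a(w,s)<0\bigr\}.
 \]
The characters that span the sections of $\Oh_S(-D_{ab})$ are those with
 \begin{equation}\label{good}
 \alpha=\beta=0,\qquad u_i\ge0\ \text{ for all } i,\qquad
 u_i\ge1\ \text{ whenever } b_i<a_i.
 \end{equation}
By Lemma~\ref{dem}, it is enough to prove that $Z_u$ is empty if (\ref{good})
holds, and contractible otherwise.

\Step2
We eliminate $s$. For fixed $w$, the function $h_b-h_a$ of $s$ is monotone, and
its slopes lie in $\{-1,0,1\}$. It equals $0$ for $s\le0$ and $g_b(w)-g_a(w)$
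for large $s$.

If $\beta\ne0$, then $\beta s+h_b-h_a$ is weakly monotone in $s$ and takes all
real values. Every fibre of $Z_u\to C$ is then a nonempty half line, so $Z_u$
is contractible by Lemma~\ref{top}(a).

From now on suppose that $\beta=0$. The fibre over $w$ is again an interval. It
is nonempty exactly when $\ell(w)$ or $\ell(w)+g_b(w)-g_a(w)$ is negative. Thus
$Z_u$ is homotopy equivalent to
 \begin{equation}\label{Zprime}
 Z'=\{w\in C\mid\ell(w)<\psi(w)\},\qquad\text{where }\psi=(g_a-g_b)^+.
 \end{equation}
This is the purpose of the second line: it replaces $g_a-g_b$ by its positive
part.

\Step3
Next we show that $\psi$ may be made as small as we please. Cut $C$ by the
hyperplanes
 \[
 t=0,\qquad\xi_i=jt,\qquad\xi_i-\xi_{i'}=jt
 \qquad(i\ne i',\ j\in\Z,\ |j|\le\max r_i),
 \]
and refine the result to a simplicial fan without adding rays. On each cone the
functions $0$, $t$ and $jt-\xi_i$, for $1\le j\le r_i$, are totally ordered. So
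$\psi$ is linear on each cone.

A ray on which $t>0$ meets the hyperplane $t=1$ in the unique solution of a
system of equations of the forms $\xi_i=j$ and $\xi_i-\xi_{i'}=j$. By
uniqueness, each coordinate is linked by equations of the second form to one
that is fixed by an equation of the first. Hence the solution is a lattice
point. At that point $\psi$ is an integer, and $0\le\psi\le t^+=1$. On rays
with $t\le0$ we have $\psi=0$.

Thus at every primitive generator $\psi$ is $0$ or $1$ and $\ell$ is an
integer. It follows that for $0<\ep\le1$ the function $\ell-\ep\psi$ is
negative on exactly those rays where
 \begin{equation}\label{neg}
 \ell<0,\qquad\text{or}\qquad\ell=0\ \text{ and }\ \psi>0.
 \end{equation}
By Lemma~\ref{top}(b), the homotopy type of $Z'_\ep=\{\ell<\ep\psi\}$ does not
depend on $\ep$.

\Step4
Suppose that $\ell(w_0)<0$ for some $w_0\in C$. Being piecewise linear, $\psi$
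is Lipschitz. So for small $\ep$ the function $\ell-\ep\psi$ is strictly
decreasing in the direction $w_0$ throughout $C$. Then $Z'_\ep$ contains $w_0$,
and is stable under positive scaling and under adding positive multiples of
$w_0$. It is therefore star shaped about $w_0$, and $Z_u$ is contractible.

\Step5
There remains the case that $\ell\ge0$ on $C$, that is, $\alpha=0$ and all
$u_i\ge0$. The zero set of $\ell$ is the face
 \[
 \Gamma=\{w\in C\mid\xi_i=0\text{ whenever }u_i>0\}.
 \]
The rays satisfying (\ref{neg}) are the rays of $\Gamma$ on which $-\psi$ is
negative. Applying Lemma~\ref{top}(b) on $C$ and on $\Gamma$ shows that $Z'$ is
homotopy equivalent to $\Gamma\cap\{\psi>0\}$.

Now $\psi>0$ if and only if $m_a>0$ and $m_a>m_b$. Since $m_a\le t$, this gives
 \[
 \Gamma\cap\{\psi>0\}=\bigcup_{i=1}^kQ_i,\qquad
 Q_i=\bigl\{w\in\Gamma\bigm|m_a>0,\ \ m_a>(b_i+1)t-\xi_i\bigr\}.
 \]
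Each $Q_i$ is convex, because $m_a$ is concave. At a point of $Q_i$, the
inequality $m_a\le t$ gives $t>0$ and $\xi_i>b_it\ge0$, so that $u_i=0$. The
inequality $m_a\le(a_i+1)t-\xi_i$ then gives $b_i<a_i$. Hence $Q_i$ is empty
unless
 \begin{equation}\label{bad}
 u_i=0\quad\text{and}\quad b_i<a_i.
 \end{equation}

Let $w^*\in\Gamma$ be the point with $t=1$, with $\xi_j=a_j$ when $u_j=0$, and
with $\xi_j=0$ otherwise. Then $m_a(w^*)=1$. If $i$ satisfies (\ref{bad}), the
value of $(b_i+1)t-\xi_i$ at $w^*$ is $b_i+1-a_i\le0$, so $w^*\in Q_i$.

Therefore the union of the $Q_i$ is empty if no index satisfies (\ref{bad}),
which is the case (\ref{good}). Otherwise it is star shaped about $w^*$. This
proves (\ref{goal}).

\Step6
Finally, suppose that all $r_i\le2$. On $S\times\PP^1$ let $K$ be the zero
divisor of the coordinate. Take a model for $K$ and the divisors
$\sum a_iD_i$, and put
 \[
 L_a=\min\Bigl(K,\ \sum a_iD_i\Bigr).
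 \]
Steps 1 and 2 apply with $C=\RR_{\ge0}^k$ and $g_a=\sum a_i\xi_i$. The set
(\ref{Zprime}) is now the union of the two convex sets
 \[
 \Bigl\{\sum u_i\xi_i<0\Bigr\}\quad\text{and}\quad
 \Bigl\{\sum u'_i\xi_i<0\Bigr\},\qquad\text{where }u_i'=u_i+b_i-a_i.
 \]
Let $J$ be the set of indices for which $u_i$ or $u'_i$ is negative. If $J$ is
empty then so is $Z'$, and this is the case (\ref{good}). For $i\in J$ both
$u_i$ and $u_i'$ are at most $0$, since they are integers differing by at most
$1$. So the point with $\xi_i=1$ for $i\in J$ and $\xi_i=0$ otherwise lies in
each of the two sets that is nonempty. Hence $Z'$ is contractible when
$J\ne\emptyset$, and Theorem~\ref{key} is proved. \qed

%=======================================================================
\section{The general case}
%=======================================================================

We now deduce Theorem~\ref{main}. Apply Theorem~\ref{destack} to $[M/G]$ to
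obtain $\kappa\colon\sW\to[M/G]$ and $\nu\colon S\to X$. Take $f\colon Y\to S$
and the $L_a$ from Theorem~\ref{key}, and put $\tau=\nu\circ f$. Since
$\PP^1\times\PP^1$ is birational to $\PP^2$, we may choose the model $Y$ to be
a projective resolution of $X\times\PP^2$ as well.

\Step7
Let $\sL=\bigoplus_{a\in I}\Oh_Y(L_a-L_0)$. Comparing (\ref{goal}) with
(\ref{order}) gives
 \[
 \R f_*\sEnd\sL=\sA.
 \]
This is an equality of algebras, because on both sides composition is
multiplication of rational functions. Lemma~\ref{tilt} and Section~\ref{roots}
now provide an embedding over $S$,
 \[
 \Psi_0\colon\D(\sW)\longrightarrow\D(Y),
 \]
that takes vector bundles to vector bundles. Over the complement of $\sum D_i$
all the $L_a$ coincide, and $\Psi_0$ is the pullback by $f$. In particular
$\Psi_0$ preserves ranks.

\Step8
Let $\pi\colon M\to X$ be the quotient map, and let
$\Lambda=\pi_*\Oh_M\rtimes G$. This algebra has finite global dimension locally
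on $X$. It has an anti-involution that fixes functions and inverts group
elements, so $G$-sheaves on $M$ may be regarded as left or as right
$\Lambda$-modules. The free right module $\Lambda$ corresponds to the bundle
$P\cong\Oh_M\otimes\C[G]$ on $[M/G]$. Put
 \[
 \sT=\Psi_0(\kappa^*P).
 \]
By Step~7 and (\ref{proj}), the two functors induce isomorphisms
 \[
 \Lambda=\sH_X(P,P)\cong\sH_X(\kappa^*P,\kappa^*P)\cong\R\tau_*\sEnd\sT,
 \]
and these respect composition. Thus $\sT$ satisfies the hypotheses of
Lemma~\ref{tilt} for $\tau$ and $\Lambda$. For $M=\C^n$ this is
Corollary~\ref{linear}.

The $\Oh_X$-linear action of $\Lambda$ on $\sT$ means that $\sT=p_*\sU$ for a
$G$-sheaf $\sU$ on $Y\times_XM$, flat over $Y$. If $\epsilon\in\C[G]$ is a
primitive idempotent belonging to an irreducible representation $\rho$, then
$\epsilon\sT=\Psi_0(\kappa^*(\epsilon P))$ has rank $\dim\rho$. So every fibre
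of $\sT$ is the regular representation, and $\sU$ is a family of
$G$-constellations. Tensoring over $\Lambda$ amounts to tensoring over
$\pi_*\Oh_M$ and then taking invariants, so
 \[
 \tau^{-1}(\pi_*F)\Ltensor_{\tau^{-1}\Lambda}\sT
 =\bigl[\R p_*(\sU\Ltensor q^*F)\bigr]^G=\Psi(F).
 \]
By Lemma~\ref{tilt}, $\Psi$ is an embedding over $X$. On a resolution
dominating $Y$, the pullback of $\sT$ has the same properties by (\ref{proj}).
This proves Theorem~\ref{main}. \qed

\medskip

The group entered only in Step~8. For any orbifold $\sX$ with quasiprojective
coarse space $X$, the functor $\Psi_0\circ\mathbf L\kappa^*$ embeds $\D(\sX)$
in the derived category of a projective resolution of $X\times\PP^2$.

%=======================================================================
\section{The number of extra dimensions}
%=======================================================================

In this section we prove Theorem~\ref{sharp}. The obstruction is that the Euler
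form of a surface is nearly symmetric. Belmans and Raedschelders \cite{BR} used
this fact to exclude embeddings of finite dimensional algebras; we apply it
over the generic point of a divisor.

\begin{lemma}\label{lower}
Suppose that the pointwise stabiliser of a prime divisor $B\subset M$ has order
$r$. If $r\ge2$ then $e(M,G)\ge1$, and if $r\ge3$ then $e(M,G)\ge2$.
\end{lemma}

\begin{pf}
Let $\eta\in X$ be the generic point of $\pi(B)$, and let $A=\Oh_{X,\eta}$, a
discrete valuation ring. When the cohomology of $\sH_X(E,F)_\eta$ has finite
length over $A$, write $\chi(E,F)$ for the alternating sum of the lengths.

Let $\mathcal I$ be the ideal of the reduced divisor $G\cdot B$, and put
$E_j=\mathcal I^j/\mathcal I^{j+1}$ for $j\in\Z$. The ramification index of
$\pi$ along $B$ is $r$. So the stalk of $[\pi_*E_j]^G$ at $\eta$ has length $1$
if $r$ divides $j$, and is zero otherwise. The cohomology sheaves of
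$\R\sHom(E_i,E_j)$ are $E_{j-i}$ in degree $0$ and $E_{j-i-1}$ in degree $1$.
Hence
 \begin{equation}\label{euler}
 \begin{gathered}
 \chi(E_0,E_0)=1\quad\text{if }r\ge2,\\
 \chi(E_0,E_1)=-1\ \text{ and }\ \chi(E_1,E_0)=0\quad\text{if }r\ge3.
 \end{gathered}
 \end{equation}

Let $\Psi\colon\D^G(M)\to\D(Y)$ be an embedding over $X$. Then $Y$ dominates
$X$, because $\sH_X(\Psi\Oh_M,\Psi\Oh_M)\cong\Oh_X$. So
$Y_A=Y\times_X\Spec A$ is regular, and is flat and projective over $A$ of
relative dimension $d=\dim Y-n$. The complex $\sH_X(\Psi E_j,\Psi E_j)$
vanishes away from $\pi(B)$, and with it the identity of $\Psi E_j$. Thus on
$Y_A$ the objects $\Psi E_j$ are supported on the closed fibre, and they
satisfy (\ref{euler}).

For a closed point $y\in Y_A$ and an object $F$ of rank zero, a free resolution
of $F$ near $y$ shows that $\chi(\Oh_y,F)=\chi(F,\Oh_y)=0$. If $d=0$, the
$\Oh_y$ generate the Grothendieck group of objects supported on the closed
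fibre. So $\chi$ vanishes on this group, and $r=1$.

If $d=1$, the group is generated by the $\Oh_y$ and the structure sheaves of
the reduced components of the closed fibre. For two components $N$ and $N'$,
 \[
 \chi(\Oh_N,\Oh_{N'})=\chi(\Oh,\Oh_{N'})-\chi(\Oh,\Oh_{N'}(N))=-N\cdot N'.
 \]
The intersection pairing is symmetric (Liu \cite[Section~9.1]{Liu}). So $\chi$
is symmetric, and $r\le2$.
\end{pf}

\paragraph{Proof of Theorem~\ref{sharp}}
The first statement follows from Lemma~\ref{lower} and Step~8.

For the second, the Chevalley--Shephard--Todd theorem shows that every
stabiliser is generated by reflections. As it is Abelian of exponent $2$, it
consists of all sign changes of some set of local coordinates. For $g\ne1$ let
$D_g\subset X$ be the image of the divisorial part of $M^g$. In these
coordinates one sees that the $D_g$ are nonsingular with simple normal
crossings, and that $[M/G]$ is the root stack of order $2$ along them. The last
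sentence of Theorem~\ref{key} and Step~7 give $e(M,G)\le1$. Provided that the
action is not free, there is a reflection, and Lemma~\ref{lower} gives
$e(M,G)=1$.

This proviso is needed, and the second statement of Theorem~\ref{sharp} is to be
read with it: for a free action $[M/G]=X$ and $e(M,G)=0$. \qed

%=======================================================================
\section{K theoretic consequences}
%=======================================================================

\subsection{Tautological bundles and the McKay quiver}

Take $M=V=\C^n$ and any finite subgroup $G\subset\GL(V)$, with irreducible
representations $\rho_0,\dots,\rho_m$. Put
 \[
 \sR_i=\Psi(\Oh_V\otimes\rho_i),\qquad\sS_i=\Psi(\Oh_0\otimes\rho_i).
 \]
Then $\sR_i$ is a vector bundle of rank $\dim\rho_i$ on the $(n+2)$-fold $Y$,
and $\sS_i$ is supported on the fibre over the origin. Full faithfulness and
the Koszul complex give
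 \[
 \chi(\sR_i,\sS_j)=\delta_{ij},\qquad
 \Ext^l_Y(\sS_i,\sS_j)=
 \Hom_G\bigl(\rho_i,{\textstyle\bigwedge^l}V\otimes\rho_j\bigr),
 \]
where $\chi$ is now the usual Euler pairing over $\C$. By the first formula the
$\sR_i$ form a basis of a direct summand of $K(Y)$, which is thus identified
with the representation group $R(G)$. By the second, the $\Ext^1$ quiver of the
$\sS_i$ is the McKay quiver of $G$.

\subsection{An example: cyclic groups acting on a line}

Let $\mu_r$ act on $M=\C$, so that $X=\C$ with coordinate $x$. For $r=2$,
Step~6 blows up one point of $X\times\PP^1$, with exceptional curve $N$, and
the tautological bundles are $\Oh$ and $\Oh(N)$. Indeed $\Oh(N)$ and $\Oh(-N)$
have no higher cohomology, and their sections are $\C[x]$ and $x\C[x]$.

For $r=3$ it is natural to blow up a further point of $N$, away from the other
component of the fibre. With $N'$ the new curve and $N$ now the total
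transform, the bundles $\Oh$, $\Oh(N')$ and $\Oh(N)$ have the right
homomorphisms. But $N-N'$ is a $-2$-curve, so $H^1(\Oh(N-N'))\ne0$.
Lemma~\ref{lower} shows that every attempt on a surface fails. On the threefold
of Theorem~\ref{key}, Step~2 removes this class.

%=======================================================================
\begin{thebibliography}{99}

\bibitem{BR} P. Belmans and T. Raedschelders, Embeddings of algebras in derived
categories of surfaces, Proc. Amer. Math. Soc. {\bf145} (2017).

\bibitem{Be} D. Bergh, Functorial destackification of tame stacks with abelian
stabilisers, Compos. Math. {\bf153} (2017).

\bibitem{BLS} D. Bergh, V. Lunts and O. Schn\"urer, Geometricity for derived
categories of algebraic stacks, Selecta Math. {\bf22} (2016).

\bibitem{BeR} D. Bergh and D. Rydh, Functorial destackification and weak
factorization of orbifolds, arXiv:1905.00872.

\bibitem{BK} R. Bezrukavnikov and D. Kaledin, McKay equivalence for symplectic
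resolutions of quotient singularities, Proc. Steklov Inst. Math. {\bf246}
(2004).

\bibitem{BO} A. Bondal and D. Orlov, Derived categories of coherent sheaves,
Proc. ICM (Beijing, 2002), Vol.~II.

\bibitem{BKR} T. Bridgeland, A. King and M. Reid, The McKay correspondence as
an equivalence of derived categories, J. Amer. Math. Soc. {\bf14} (2001).

\bibitem{CI} D. Chan and C. Ingalls, Non-commutative coordinate rings and
stacks, Proc. London Math. Soc. {\bf88} (2004).

\bibitem{CrI} A. Craw and A. Ishii, Flops of $G$-Hilb and equivalences of
derived categories by variation of GIT quotient, Duke Math. J. {\bf124} (2004).

\bibitem{Fu} W. Fulton, Introduction to toric varieties, Princeton Univ. Press,
1993.

\bibitem{GV} G. Gonzalez-Sprinberg and J.-L. Verdier, Construction
g\'eom\'etrique de la correspondance de McKay, Ann. Sci. \'Ecole Norm. Sup.
{\bf16} (1983).

\bibitem{Ha} M. Haiman, Hilbert schemes, polygraphs and the Macdonald
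positivity conjecture, J. Amer. Math. Soc. {\bf14} (2001).

\bibitem{IU} A. Ishii and K. Ueda, The special McKay correspondence and
exceptional collections, Tohoku Math. J. {\bf67} (2015).

\bibitem{Ka1} Y. Kawamata, Derived categories of toric varieties III, Eur. J.
Math. {\bf2} (2016); arXiv:1412.8040.

\bibitem{Ka2} Y. Kawamata, Derived McKay correspondence for $\GL(3,\C)$, Adv.
Math. {\bf328} (2018).

\bibitem{Li} J. Li, Stable morphisms to singular schemes and relative stable
morphisms, J. Differential Geom. {\bf57} (2001).

\bibitem{Liu} Q. Liu, Algebraic geometry and arithmetic curves, Oxford Univ.
Press, 2002.

\bibitem{Lo} T. Logvinenko, Natural $G$-constellation families,
arXiv:math/0601014.

\bibitem{Or} D. Orlov, Smooth and proper noncommutative schemes and gluing of
DG categories, Adv. Math. {\bf302} (2016).

\bibitem{KV} M. Kapranov and E. Vasserot, Kleinian singularities, derived
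categories and Hall algebras, Math. Ann. {\bf316} (2000).

\bibitem{Re} M. Reid, La correspondance de McKay, S\'eminaire Bourbaki,
Ast\'erisque {\bf276} (2002).

\end{thebibliography}

\end{document}
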